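\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\head}[1]{\vskip10pt\noindent{\bf #1}\ \ }
\newcommand{\done}{\ $\dashv$\vskip10pt}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large\bf STRICT GENERICITY AND A HIDDEN MATCHING}
\vskip25pt

This note gives a direct proof of a theorem of Friedman [95]: if $0^\#$ exists, then some real lies in a class-generic extension of $L$ but does not generate one. The real comes from a single forcing defined in $L$, and no coding theorem is quoted.

\head{Definition.} Suppose $A\subseteq L$ and $\lan L,A\ran\models ZFC$. A forcing $Q$ definable over $\lan L,A\ran$ is {\it tame} if $\lan L[H],A,H\ran\models ZFC$ for every $Q$-generic $H$. A real $R$ is {\it generic} over $L$ if $R\in L[H]$ for some such $A$, some tame $Q$ and some $H$ which is $Q$-generic over $\lan L,A\ran$. It is {\it strictly generic} if these can be chosen with $H$ definable over $\lan L[R],A\ran$. Definitions may use parameters, and Replacement applies to all displayed predicates.
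\vskip10pt

Recall that $Q$ is {\it pretame} if, given $p\in Q$ and a definable set-length sequence of dense classes $D_\nu$, there are $q\le p$ and a sequence in $L$ of sets $E_\nu\subseteq D_\nu$, each predense below $q$. Apart from condensation and the basic theory of Silver indiscernibles, we quote only the following result of M.~Stanley. See Friedman [00], 2.17--2.19, or Holy-Krapf-Schlicht [17], Theorems 2.4 and 3.1.

\head{Proposition 1.} Tame forcings are pretame. A pretame forcing obeys the Definability and Truth Lemmas, and its extensions $\lan L[H],A,H\ran$ satisfy all axioms of $ZFC$ except possibly Power Set.
\vskip10pt

Assume from now on that $0^\#$ exists. Let $I$ and $I^R$ be the Silver indiscernibles for $L$ and $L[R]$.

\head{Theorem 2.} Some real $R\in L[0^\#]$ is generic over $L$ without being strictly generic over $L$. Moreover $L$ and $L[R]$ have the same cofinalities, and $I^R=I$.
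\vskip10pt

This comprises Theorems 2 and 9 of Friedman [95]. The proof there builds a class by a reverse Easton iteration, revises the iteration so that it also guesses the $L$-amenable classes, and then applies a modified form of Jensen's Coding Theorem (Beller-Jensen-Welch [82]). We use none of these steps. We add a generic family of disjoint pairs of ordinals and let the real code only its union. The pairing can be recovered from the union by a recursion of length $\omega$, and no constructible predicate shortens that recursion (Lemma 7). Since no previously given class has to be coded, all conditions are constructible, and the coding becomes short enough to prove in full.

Several ideas are borrowed. Proposition 3 is a local form of Friedman's obstruction to strict genericity. The use of $\omega$ layers and an induction on formulas is also his, and resembles the retagging of Steel [78]. The coding method, including the use of collapsed hulls at limit stages, is Jensen's. Easton supports at inaccessibles and scales at singulars appear in Shelah-Stanley [95]. The use of sparse clubs to build a generic between two indiscernibles follows Lemma 7 of Friedman [94].

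\head{Proposition 3.} Suppose $R$ is strictly generic over $L$ and $I^R=I$. Then for some $\lambda\in I$ and some constructible $B\subseteq L_\lambda$, the set $\{(\varphi,\delta)\mid\delta<\lambda,\ L_\lambda[R]\models\varphi(\delta,R)\}$ is definable over $\lan L_\lambda[R],B\ran$.

\head{Proof.} Fix witnesses $A,Q,H$ and a name $\sigma$ for $R$. For $\lambda\in I$, the set $A\cap L_\lambda$ is constructible, so it is the value of a Skolem term at $\lambda$ and finitely many other indiscernibles. By pressing down, the term and the indiscernibles below $\lambda$ are the same for unboundedly many $\lambda$. By indiscernibility they then work for all large $\lambda\in I$. As $I^R=I$, the structures $\lan L_\lambda[R],A\cap L_\lambda\ran$ for large $\lambda\in I$ form an elementary chain with union $\lan L[R],A\ran$. Fix such a $\lambda$ above all the parameters involved.

Then $H\cap L_\lambda$ is definable over $\lan L_\lambda[R],A\cap L_\lambda\ran$, and each instance of the Truth Lemma reflects to this structure. So $L_\lambda[R]\models\varphi(\delta,R)$ iff for some $p\in H\cap L_\lambda$,
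$$\lan L_\lambda,A\cap L_\lambda\ran\models\text{``$p$ forces that $\varphi(\delta,\sigma)$ holds in $L[\sigma]$''}.$$
The formula in quotes depends effectively on $\varphi$, so the set of such $(p,\varphi,\delta)$ is constructible. Let $B$ code this set and $A\cap L_\lambda$.\done

We turn to the forcing, working in $L$. Cardinals and cofinalities always refer to $L$, and $\omega$ counts as regular. The {\it level} of an infinite ordinal is its cardinality. The {\it tag} of the G\"odel pair $\lan\tau,\nu\ran$ is $\tau$. A set $Z$ of ordinals is {\it Easton} if $|Z\cap\kappa|<\kappa$ for all regular $\kappa$. It is {\it slim} if $Z\cap\beta^+$ is bounded in $\beta^+$ for all successor cardinals $\beta$.

For $\xi$ of level $\kappa$, let $\mu(\xi)$ be the least limit $\mu>\xi$ such that $L_\mu$ contains a map from $\kappa$ onto $\xi$. We attach to $\xi$ an unbounded set $b_\xi\subseteq\kappa$, called a {\it $\kappa$-code}. Distinct $\kappa$-codes will be almost disjoint, meaning that their intersection is bounded in $\kappa$.

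If $\kappa$ is $\omega$ or a successor $\beta^+$, take the least almost disjoint sequence of $\kappa^+$ unbounded sets of ordinals of tag $0$, contained in $\omega$ or $[\beta,\beta^+)$ respectively.

If $\kappa$ is singular of cofinality $\rho$, let $S_\kappa$ be the least cofinal subset of $\kappa$ of order type $\rho$ consisting of successor cardinals above $\rho$. Let $b_\xi$ be the least set which consists of one ordinal of tag $\rho$ from each level $\beta\in S_\kappa$, and is almost disjoint from all earlier $\kappa$-codes and all slim subsets of $\kappa$ in $L_{\mu(\xi)}$. Such a set exists: list the $\kappa$ slim sets to be avoided, and at level $\beta$ avoid the first $\beta$ of them. Limit points of $b_\xi$ below $\kappa$ have cofinality less than $\rho$, so the tags ensure:
\begin{equation}
\text{If $\xi\ne\zeta$ have singular levels, then $b_\xi\cap b_\zeta$ is bounded in $|\zeta|$.}
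\end{equation}

If $\kappa$ is inaccessible, let $N^\xi_\gamma$ be the Skolem hull of $\gamma\cup\{\kappa,\xi\}$ in $L_{\mu(\xi)}$, and let $\xi_\gamma$ be the order type of $N^\xi_\gamma\cap\xi$. Let $C_\xi$ be the club of $\gamma<\kappa$ with $N^\xi_\gamma\cap\kappa=\gamma$. Each $\gamma\in C_\xi$ has $L_\gamma\prec L_\kappa$ and so is a limit cardinal. Put
$$b_\xi=\{\lan0,\gamma^++\xi_\gamma\ran\mid\gamma\text{ is an isolated point of }C_\xi\}.$$
If $\kappa\le\zeta<\xi$, then for large $\gamma$ we have $\zeta\in N^\xi_\gamma$, hence $N^\zeta_\gamma\subseteq N^\xi_\gamma$ and $\zeta_\gamma<\xi_\gamma$. So the $\kappa$-codes are almost disjoint, and
\begin{equation}
\text{a final segment of $C_\xi$ is contained in $C_\zeta$.}
\end{equation}
If $\gamma\in C_\xi$ is inaccessible, then $N^\xi_\gamma$ collapses to $L_{\mu(\xi_\gamma)}$ and therefore $b_\xi\cap\gamma=b_{\xi_\gamma}$. Thus
\begin{equation}
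\text{for inaccessible $\gamma<\kappa$, $b_\xi\cap\gamma$ is bounded in $\gamma$ or is a $\gamma$-code.}
\end{equation}

A {\it node of rank $n<\omega$} is an ordinal $\delta=\lan1,\lan n,\lan\gamma,\nu\ran\ran\ran$ whose level is a successor cardinal. If $\gamma<\delta$ is a node of rank $n+1$, then $\gamma$ is the {\it parent} of $\delta$, $\delta$ is a {\it child} of $\gamma$, and $\{\gamma,\delta\}$ is a {\it link} with {\it span} $[\gamma,\delta]$. No code contains a node. For a successor cardinal $\beta$, the nodes of any given rank are unbounded in $\beta^+$, and so are the children of any node below $\beta$ of positive rank.

For sets of ordinals $x,F$ and regular $\kappa$, put
\begin{align*}
\hat x&=x\cup\{\xi\mid|\xi|\text{ is singular and }b_\xi\cap x\text{ is unbounded in }|\xi|\},\\
F[\kappa]&=\{\xi\mid|\xi|=\kappa\text{ and }b_\xi\cap F\text{ is unbounded in }\kappa\},
\end{align*}
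and let $F^*$ be the union of $F$ and all the $F[\kappa]$. Call $F$ {\it thin} if for every regular $\kappa$, $F\cap\kappa$ is covered by a bounded subset of $\kappa$ and fewer than $\kappa$ many $\kappa$-codes. In that case $|F[\kappa]|<\kappa$, and the codes $b_\xi$, $\xi\in F[\kappa]$, suffice for the covering. By (3), $b_\xi$ is thin whenever $|\xi|$ is regular.

\head{Definition.} A condition in $P$ is a triple $p=(x,d,F)=(x_p,d_p,F_p)$ of sets of ordinals such that:
\begin{itemize}
\item[(a)] $x\subseteq d$, $d$ is Easton, and no element of $x$ has singular level. The nodes in $x$ can be partitioned into links.
\item[(b)] $F$ is thin and $\hat x\cap F^*=\emptyset$.
\item[(c)] If $F$ has an element of singular level $\alpha$, then $d$ has an element of level $\beta$ for all large $\beta\in S_\alpha$.
\end{itemize}
For any triples, $q\le p$ means that $d_q\supseteq d_p$, $F_q\supseteq F_p$, $x_q\cap d_p=x_p$, and the nodes in $x_q\setminus x_p$ can be partitioned into links whose spans miss $d_p$.
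\vskip10pt

Think of $d$ as the ordinals decided, $x$ as those accepted and $F$ as those forbidden. Adding an Easton set to $d$ always gives an extension. The elements of $d\cup F^*$ with nonzero tag form a slim set. So all large nodes of a given level lie outside $d\cup F^*$, and we call such nodes {\it fresh}. Also $\hat x\cap\kappa$ is bounded in every regular $\kappa$. When $\kappa=\alpha^+$ with $\alpha$ singular, this is because the slim set $x\cap\alpha$ lies in $L_{\mu(\xi)}$ for all large $\xi<\kappa$.

Unions of triples are taken coordinatewise, and $p_{<\kappa}$, $p_{\ge\kappa}$ are the parts of $p$ below $\kappa$ and from $\kappa$ on. If $\kappa\in d_p$ is regular, no new link can cross $\kappa$, so $q\le p$ iff $q_{<\kappa}\le p_{<\kappa}$ and $q_{\ge\kappa}\le p_{\ge\kappa}$. For conditions $q,r\le p$ we then have:
\begin{equation}
\text{$q_{<\kappa}\cup r_{\ge\kappa}$ is a condition iff $F_q[\kappa]\cap x_r=\emptyset$.}
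\end{equation}

For inaccessible $\lambda$ and $t\subseteq[\lambda,\lambda^+)$, let $P(\lambda,t)$ consist of the conditions with $d\cup F\subseteq\lambda$ and $F[\lambda]\cap t=\emptyset$. A common extension $r$ of $p$ and $q$ can be {\it trimmed} to the common extension $(x_r,d_r,F_p\cup F_q)$. So elements of $P(\lambda,t)$ which are compatible in $P(\lambda,\emptyset)$ are compatible in $P(\lambda,t)$.

Given a $P$-generic $G$, let $X=\bigcup\{\hat x_p\mid p\in G\}$ and $R=X\cap\omega$. In a partition into links, a node is paired with its parent iff none of its children is paired with it. By induction on rank, the partition in (a) is therefore unique, and it grows as conditions are extended. Let $K$ be the class of nodes which some condition in $G$ pairs with their parents. For a node $\delta$,
\begin{equation}
\text{$\delta\in K$ iff $\delta\in X$ and no child of $\delta$ is in $K$.}
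\end{equation}

\head{Lemma 4.} An infinite ordinal $\xi$ is in $X$ iff $b_\xi\cap X$ is unbounded in $|\xi|$. Hence $X$ is definable in $L[R]$ from $R$.

\head{Proof.} We argue by density. Let $\kappa=|\xi|$ and let $(x,d,F)$ be a condition. If $\kappa$ is singular, add $b_\xi$ to $d$. This fixes $X\cap b_\xi=x\cap b_\xi$, and the equivalence holds by the definition of $\hat x$. So let $\kappa$ be regular, and assume $\xi\in d$.

If $\xi\notin x$, add to $F$ a final segment of $b_\xi$ lying above $\hat x\cap\kappa$. If $\kappa=\alpha^+$ with $\alpha$ singular, also add $S_\alpha$ to $d$. The new elements of $F^*$, other than $\xi$, lie between $\hat x\cap\kappa$ and $\kappa$. So this is a condition, and it bounds $X\cap b_\xi$.

If $\xi\in x$, then $b_\xi\cap F$ is bounded by (b). It suffices to put an arbitrarily large $\delta\in b_\xi$ into $\hat x$. Suppose first that $\kappa$ is not the successor of a singular. Then all large $\delta\in b_\xi$ lie outside $d\cup F^*$, and we add one to $x$ and $d$. (For inaccessible $\kappa$, such a $\delta$ has level $\gamma^+$ with $\gamma$ a large limit cardinal. By thinness $F$ has no element of level $\gamma$, so $F[\gamma^+]=\emptyset$.)

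Suppose finally that $\kappa=\alpha^+$ with $\alpha$ singular. Take $\delta\in b_\xi\setminus F$ so large that $L_{\mu(\delta)}$ contains the slim set of elements of $(d\cup F^*)\cap\alpha$ with nonzero tag. A final segment of $b_\delta$ misses this set, and we add it to $x$ and $d$. By (1), $\hat x$ gains only this final segment and $\delta$.\done

\head{Lemma 5.} Let $Q$ be $P$ or some $P(\lambda,t)$, let $p\in Q$, and let $\kappa\in d_p$ be regular. Let $\lan D_\nu\mid\nu<\kappa\ran$ be an $L$-definable sequence of open dense subclasses of $Q$. Then there are $q\le p$ in $Q$ with $q_{<\kappa}=p_{<\kappa}$, and a sequence $\lan E_\nu\mid\nu<\kappa\ran\in L_{\kappa^+}$ of sets of triples of subsets of $\kappa$, such that for each $\nu$:
\begin{itemize}
\item[(i)] if $e\in E_\nu$, then $F_e[\kappa]\subseteq d_q\setminus x_q$, and $e\cup q_{\ge\kappa}$ is an extension of $q$ in $D_\nu$;
\item[(ii)] these extensions are predense below $q$.
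\end{itemize}

\head{Proof.} The {\it stem} of $r$ is $(x_r\cap\kappa,d_r\cap\kappa)$. There are only $\kappa$ stems, so take the least list $\lan(\nu_\iota,y_\iota)\mid\iota<\kappa\ran$ of all pairs consisting of an index and a stem. By reflection, choose a limit cardinal $\theta$ of cofinality greater than $\kappa$, with $p\in L_\theta$, such that a condition in $L_\theta$ with an extension in $D_\nu$ of a given stem has one in $L_\theta$. Let $a=\lan\theta,\kappa,p,\lan D_\nu\cap L_\theta\mid\nu<\kappa\ran\ran$. Let $\theta_\iota$ be the $\iota$-th ordinal such that $a\in L_{\theta_\iota}\models ZFC^-$, and let $M_\iota(\beta)$ be the hull of $\beta\cup\{a\}$ in $L_{\theta_\iota}$. For $\beta\ge\kappa$ these hulls increase with $\iota<\kappa$.

We define a descending sequence $p_\iota=(x_\iota,d_\iota,F_\iota)\in L_\theta$ for $\iota\le\kappa$, starting with $p$ and taking unions at limits. If $p_\iota$ has an extension in $D_{\nu_\iota}$ with stem $y_\iota$, let $r$ be the least one and put $r_{<\kappa}$ into $E_{\nu_\iota}$. Otherwise let $r=p_\iota$. By (4), $p_{<\kappa}\cup r_{\ge\kappa}$ is a condition. Obtain $p_{\iota+1}$ from it by adding to $d$:
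\begin{itemize}
\item the set $F_r[\kappa]$;
\item all ordinals of level $\beta$ in $M_\iota(\beta)$, for each successor cardinal $\beta>\kappa$ such that $d_\iota$ has an element of level $\beta$.
\end{itemize}
For $\iota<\kappa$, $p_\iota$ is definable in $L_{\theta_\iota}$ from $a$ and $\iota$, so $p_\iota\in M_\iota(\beta)$ for all $\beta\ge\kappa$.

We check that the union $(x,d,F)$ at a limit stage $\iota^*\le\kappa$ is in $Q$. The part below $\kappa$ never changes, and at regular cardinals above $\kappa$ every requirement survives unions of length at most $\kappa$. It remains to show that $b_\xi\cap x$ is bounded in $\alpha$ whenever $\xi\in F$ has singular level $\alpha>\kappa$. Let $M=\bigcup_{\iota<\iota^*}M_\iota(\alpha)$.

Suppose $\xi\in M$, and choose $\iota<\iota^*$ with $\xi\in F_\iota\cap M_\iota(\alpha)$. For all large $\beta\in S_\alpha$, the hull $M_\iota(\beta)$ contains $\xi$ and $\beta$, hence the element of $b_\xi$ of level $\beta$. By (c), a final segment of $b_\xi$ is thus contained in $d_{\iota+1}$. On this segment $x$ agrees with $x_{\iota+1}$, and $b_\xi\cap x_{\iota+1}$ is bounded by (b).

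Suppose $\xi\notin M$, and choose $\iota<\iota^*$ with $\xi\in F_\iota$. We first see that $\alpha\in M_\iota(\alpha)$. Otherwise let $\alpha'$ be the least ordinal of this hull above $\alpha$. By (c), $d_\iota$ is unbounded in $\alpha$, so $\sup(d_\iota\cap\alpha')$, which is in the hull, equals $\alpha'$. As $d_\iota$ is Easton, $\alpha'$ is singular. Its cofinality is in the hull and so is below $\alpha$. Then the hull is cofinal in $\alpha'$, which is absurd.

It follows that $M\cap\alpha^+$ is an ordinal $\delta$ with $\alpha<\delta\le\xi$. Now $M$ is $\Sigma_1$-elementary in $\bigcup_{\iota<\iota^*}L_{\theta_\iota}$, so it collapses to some $L_\eta$ in which $\delta$ is a cardinal. Hence $\eta<\mu(\xi)$. Let $Z$ consist of the ordinals below $\alpha$ whose level is a successor cardinal $\beta>\kappa$ and which lie in $\bigcup_{\iota<\iota^*}M_\iota(\beta)$. This set is slim. It is definable over $L_\eta$, by forming the same hulls from the collapse of $a$. So $Z\in L_{\mu(\xi)}$ and $b_\xi\cap Z$ is bounded. Finally, $x_\iota\cap\beta^+$ is an element of $M_\iota(\beta)$ of size at most $\beta$, hence a subset of it. So $Z$ contains a final segment of $b_\xi\cap x$, which is therefore bounded.

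Let $q=p_\kappa$. If $e=r_{<\kappa}$ was put into $E_\nu$, then $F_e[\kappa]\subseteq d_q\setminus x_q$. By (4), $e\cup q_{\ge\kappa}$ is a condition, and it extends both $q$ and $r$. This gives (i). For (ii), let $r'\le q$ be in $D_\nu$. At the stage for $\nu$ and the stem of $r'$, some $e$ with that stem entered $E_\nu$. Then $r'\cup e$ is a condition extending $r'$ and $e\cup q_{\ge\kappa}$.\done

For regular $\kappa$, let $G_\kappa$ be the set of constructible triples $e$ such that $r_{<\kappa}\le e$ for some $r\in G$ with $\kappa\in d_r$.

\head{Corollary 6.} $P$ is tame and preserves cofinalities. For regular $\kappa$, the subsets of $\kappa$ in $L[G]$ are exactly the sets $\{\nu<\kappa\mid E_\nu\cap G_\kappa\ne\emptyset\}$ with $\lan E_\nu\mid\nu<\kappa\ran\in L_{\kappa^+}$.

\head{Proof.} By Lemma 5, $P$ is pretame, so Proposition 1 applies and the sets described are in $L[G]$. Given a name $\sigma$ for a subset of $\kappa$, let $D_\nu$ consist of the conditions deciding $\nu\in\sigma$. By density there is $q\in G$ as in Lemma 5. For $e\in E_\nu$ we have $e\cup q_{\ge\kappa}\in G$ iff $e\in G_\kappa$. Keeping in $E_\nu$ only those $e$ for which $e\cup q_{\ge\kappa}\Vdash\nu\in\sigma$ gives the required representation. Power Set now follows from Replacement. In the same way, the range of any ordinal-valued function on $\kappa$ in $L[G]$ is covered by a constructible set of size $\kappa$. As this holds for every regular $\kappa$, cofinalities are preserved.\done

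The next lemma is the reason for the links.

\head{Lemma 7.} Let $G$ be $P$-generic, $\lambda$ inaccessible and $B\subseteq L_\lambda$ constructible. Then $K\cap\lambda$ is not definable over $\lan L_\lambda[R],B\ran$.

\head{Proof.} Let $T=\{(\kappa,e)\mid\kappa<\lambda\text{ regular},\ e\in G_\kappa\}$. By Corollary 6, quantifiers over the bounded subsets of $\lambda$ in $L[G]$ can be expressed in $\lan L_\lambda,T\ran$. Each element of $L_\lambda[R]$ is coded by a well-founded relation on an ordinal below $\lambda$, and such quantifiers suffice to express well-foundedness and isomorphism of codes. So any subset of $\lambda$ definable over $\lan L_\lambda[R],B\ran$ is definable over $\lan L_\lambda,T,B\ran$. We consider only formulas about the latter structure.

Let $J_p$ be the interval of ordinals below $\lambda$ which exceed every element of $d_p\cap\lambda$. For conditions $p,q$, write $q\le_np$ if $(x_q\setminus U,d_q,F_q)\le p$ for some set $U\subseteq x_q\cap J_p$ of nodes of rank at least $n$. Clearly $q'\le q\le_np$ implies $q'\le_np$. Moreover:
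\begin{equation}
\text{If $q\le_{n+1}p$, then some $r\le p$ has $r\le_nq$.}
\end{equation}
To see this, take a witness $U$ and a successor cardinal $\beta\in J_q$. For each element of $U$, add a fresh child of level $\beta$ to $x_q$ and $d_q$. Linking each element of $U$ to its new child shows that the result $r$ is a condition below $p$. The new nodes lie in $J_q$ and have rank at least $n$, so $r\le_nq$.

\head{Claim.} For each formula $\varphi$ there is $n$ such that, for any parameters from $L_\lambda$, if $p\Vdash\varphi$ and $q\le_np$ then $q\Vdash\varphi$.

\head{Proof of Claim.} We first treat negation. Suppose that each condition forcing $\psi$ has an extension $q'$ such that every $r\le_nq'$ forces $\psi$. Then $n+1$ works for $\neg\psi$. Otherwise there are $p\Vdash\neg\psi$ and $q\le_{n+1}p$ such that some extension of $q$ forces $\psi$. Extend further to a $q'$ as above. Then $q'\le_{n+1}p$, so (6) gives $r\le p$ with $r\le_nq'$. This $r$ forces both $\psi$ and $\neg\psi$.

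A condition forcing $(\kappa,e)\in T$ has an extension $q'$ with $\kappa\in d_{q'}$ and $q'_{<\kappa}\le e$. Every $r\le_0q'$ has the same two properties, since $J_{q'}$ lies above $\kappa$. So the Claim holds for $(\kappa,e)\notin T$, and by a second negation for $(\kappa,e)\in T$. The other atomic formulas do not depend on $G$. Conjunction and universal quantification preserve the Claim, as $q\le_{n+1}p$ implies $q\le_np$. $\dashv$ (Claim.)
\vskip10pt

Suppose $p$ forces that $\varphi$, with fixed parameters, defines $K\cap\lambda$. Take $n$ as in the Claim. Extend $p$ to $p'$ by adding a link $\{\gamma,\delta\}\subseteq J_p$ of fresh nodes, where $\gamma$ has rank $n+2$ and $\delta$ has rank $n+1$. Then $p'\Vdash\delta\in K$, so $p'\Vdash\varphi(\delta)$.

Now form $q$ from $p'$ by adding a fresh child $\gamma'$ of $\gamma$ and a fresh child $\delta'$ of $\delta$, both in $J_{p'}$. The links $\{\gamma,\gamma'\}$ and $\{\delta,\delta'\}$ show that $q$ is a condition below $p$ which forces $\delta\notin K$. So $q\Vdash\neg\varphi(\delta)$. But $q\le_np'$, contradicting the Claim.\done

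It remains to find a generic.

\head{Lemma 8.} There is a $P$-generic $G$, definable in $L[0^\#]$, whose real $R$ has $I^R=I$.

\head{Proof.} Let $i<j$ be the first two elements of $I$. We build a descending sequence of conditions on $[i,j)$ and copy it to all intervals between indiscernibles.

Write $\vec\infty$ for a tuple of indiscernibles above all those under discussion. Each $y\in L_{j^+}$ is the value $\tau(i,j,\vec\infty)$ of a Skolem term. For $k<l$ in $I$, put $y^{kl}=\tau(k,l,\vec\infty)$. This map is well defined and elementary. For $y\in L_{i^+}$ the value does not depend on $l$ and is written $y^k$. The ordinals $\delta^k$, $\delta<i^+$, are cofinal in $k^+$. Let $\pi_{kl}:L\to L$ be the embedding which fixes $I\cap k$ and shifts $I\setminus k$ onto $I\setminus l$, and let $\pi=\pi_{ij}$. Each $y\in L_{j^+}$ has the form $\pi(f)(i)$ with $f\in L_{i^+}$: take $f(\nu)=\tau(\nu,i,\vec\infty)$, or $0$ when this is not in $L_{i^+}$.

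The set $L_{j^+}$ is countable in $L[0^\#]$. Working there, list all sequences $\vec E=\lan E_\nu\mid\nu<i\ran\in L_{j^+}$ in type $\omega$, each infinitely often. We define descending conditions $q_n=(x_n,d_n,F_n)$ with empty part below $i$, starting with $q_0=(\emptyset,\{i\},\emptyset)$. Writing $s_n=x_n\cap i^+$, we maintain
\begin{gather}
q_n\in P(j,\pi(s_n)),\\
x_n\cap(b_{\pi(\xi)}\setminus i)^*=\emptyset\quad\text{for all }\xi\in[i,i^+)\setminus s_n.
\end{gather}

Given $q_n$, let $\vec E$ be the $n$-th sequence. Choose $\delta=\delta_n<i^+$ of cofinality $i$ with $L_\delta\prec L_{i^+}$. Take it so large that $s_n\in L_\delta$ and both $q_n$ and $\vec E$ have the form $\pi(f)(i)$ with $f\in L_\delta$. We also arrange that the $\delta_n$ increase to $i^+$. Let $g$ be the least map from $i$ onto $\delta$. The set
$$Y=\{\pi(\xi)\mid\xi\in[i,\delta)\setminus s_n\}$$
is the image under $\pi(g)$ of a constructible subset of $i$, so $Y\in L$. Form $q'$ from $q_n$ by adding $[i,\delta)$ to $d_n$ and adding $b_\zeta\setminus i$ to $F_n$ for all $\zeta\in Y$. Since $|Y|\le i$, (7) and (8) show that $q'$ is a condition in $Q=P(j,\pi(s_n))$.

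Let $\gamma$ be the least element of $C_{\pi(\delta)}$ above $i$, and let $N=N^{\pi(\delta)}_\gamma\cap L_{\pi(\delta)}$. Then $N\prec L_{\pi(\delta)}\prec L_{j^+}$ and $N\cap j=\gamma$. The hull $N^{\pi(\delta)}_\gamma$ contains $\pi(g)$ and all constructible subsets of $i$. So it contains $Y$, every $\pi(\xi)$ with $\xi<\delta$, and hence every $\pi(f)$ with $f\in L_\delta$. Also $Y\in L_{\pi(\delta)}$, since $|Y|<j$ and $\pi(\delta)$ has cofinality $j$. Thus $q'$, $\vec E$ and $\pi(s_n)$ belong to $N$.

If $E_\nu$ is a predense subset of $Q$, let $D_\nu$ consist of the conditions in $Q$ extending an element of $E_\nu$. Otherwise let $D_\nu=Q$. Apply Lemma 5 to $q'$ with $\kappa=i$. Its conclusion is first-order over $L_{j^+}$, so we may choose the resulting condition $q_{n+1}$ and sequence $\vec E'$ in $N$. In particular $x_{n+1}\subseteq\gamma$ and $F_{n+1}[j]\subseteq\pi(\delta)$.

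Since $s_{n+1}\cap\delta=s_n$, (7) persists. For $\xi<\delta$, (8) persists because $b_{\pi(\xi)}\setminus i\subseteq F_{n+1}$. For $\xi\ge\delta$, apply $\pi$ to (2): the part of $C_{\pi(\xi)}$ above some ordinal less than $i$ is contained in $C_{\pi(\delta)}$. So $C_{\pi(\xi)}$ misses $(i,\gamma)$. It has $i$ as a limit point, since $C_{\pi(\xi)}\cap i=C_\xi$. Hence $b_{\pi(\xi)}$ misses $[i,\gamma)$, and (8) follows from $x_{n+1}\subseteq\gamma$. This completes the construction of the $q_n$.

For $k\in I$, let $Q^k=\bigcap_nP(k,s_n^k)$. By (7), $q_n^{kl}\in Q^l$. For $e\in Q^k$, the union $e\cup q_n^{kl}$ is therefore a condition in $Q^l$, and it extends both $e$ and $q_n^{kl}$. Call $E\in L_{k^+}$ {\it $k$-predense} if $E\subseteq Q^k$ and $E$ is predense in $P(k,s_n^k)$ for all large $n$. By countability and trimming, there is a descending sequence $r_n\in Q^i$ such that every $i$-predense set has an element extended by some $r_n$. For $u=\{k_1<\dots<k_m\}\subseteq I$, put
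$$p^u_n=r_n^{k_1}\cup q_n^{k_1k_2}\cup\dots\cup q_n^{k_{m-1}k_m}\in Q^{k_m}.$$
Let $G$ be the upward closure in $P$ of all the $p^u_n$.

\head{Claim 1.} $G$ is a filter.

\head{Proof.} We first show that if $e\in Q^k$ and $k<l$, then $e\cup q_n^{kl}\le\pi_{kl}(e)$ for all large $n$. The condition $\pi_{kl}(e)$ differs from $e$ only in that $F$ has new elements above $k$. By thinness, these lie in the codes $b_{\pi_{kl}(\xi)}$ with $\xi\in F_e[k]$. For large $n$ we have $F_e[k]\subseteq[k,\delta_n^k)\setminus s_n^k$. At stage $n$ we ensured that $b_{\pi(g)(\nu)}\setminus i\subseteq F_{n+1}$ whenever $\nu<i$ and $g(\nu)\in[i,\delta_n)\setminus s_n$. Shift this statement to $k,l$, noting that $g^l(\nu)=\pi_{kl}(g^k(\nu))$ for $\nu<k$. It then says that $F_{n+1}^{kl}$ contains $b_{\pi_{kl}(\xi)}\setminus k$ for all $\xi\in[k,\delta_n^k)\setminus s_n^k$, as required.

The conditions $p^u_n$ decrease with $n$. So it suffices, given $k\in I\setminus u$, to find $n'$ with $p_{n'}^{u\cup\{k\}}\le p^u_n$. This is clear if $k>\max u$. Otherwise let $l$ be the next element of $u$ above $k$, and let $e=p_n^{(u\cap k)\cup\{k\}}$. Then $\pi_{kl}(e)$ is the part of $p^u_n$ below $l$, and the first paragraph applies. $\dashv$ (Claim 1.)

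\head{Claim 2.} If $l=\max u$ and $E=\tau(u,\vec\infty)$ is $l$-predense, then some $p^u_n$ extends an element of $E$.

\head{Proof.} We use induction on $|u|$. For $u=\{l\}$, this is the choice of the $r_n$ shifted to $l$. Otherwise let $k$ be the predecessor of $l$ in $u$, and let $\nu<k$ code $u\cap k$. Then $E$ is the $\nu$-th entry of $\vec E^{kl}$ for some $\vec E$ on our list. Take a stage $n$ which treats $\vec E$, so large that $E$ is predense in $P(l,s_n^l)$. Let $q=q_{n+1}^{kl}$, and let $E'$ be the $\nu$-th entry of $(\vec E')^k$, where $\vec E'$ was chosen at that stage. By elementarity, (i) and (ii) of Lemma 5 hold for $q$ and $E'$ in $P(l,s_n^l)$. In particular $e\cup q$ extends an element of $E$ for each $e\in E'$.

We check that $E'$ is $k$-predense. By (i), each $e\in E'$ is a condition with $F_e[k]\subseteq d_q\setminus x_q$, so $e\in Q^k$. If $m>n$ and $e'\in P(k,s_m^k)$, then $e'\cup q$ is an extension of $q$ in $P(l,s_n^l)$. By (ii) it is compatible with $e\cup q$ for some $e\in E'$. Restricting a common extension to $k$ and trimming shows that $e'$ is compatible with $e$ in $P(k,s^k_m)$.

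As $E'$ is a term in $u\setminus\{l\}$ and $\vec\infty$, induction gives $m>n$ and $e\in E'$ with $p_m^{u\setminus\{l\}}\le e$. Then $p^u_m\le e\cup q$. $\dashv$ (Claim 2.)
\vskip10pt

Now let $D\subseteq P$ be dense and definable over $L$ from parameters in $L_l$, where $l\in I$. By Claim 2, $G$ meets $D$ provided $D\cap L_l$ is $l$-predense. Certainly $D\cap L_l\subseteq Q^l$. Given $e\in P(l,s_n^l)$, choose $\gamma<l$ such that:
\begin{itemize}
\item $L_\gamma\prec L_l$, and $L_\gamma$ contains $d_e$ and the parameters;
\item $F_e\setminus\gamma$ is covered by the codes $b_\xi$ with $\xi\in F_e[l]$;
\item $\gamma$ is a limit point of $C_\xi$ for each $\xi\in F_e[l]$.
\end{itemize}
Let $\gamma'>\gamma$ be least with $L_{\gamma'}\prec L_l$. These clubs $C_\xi$ miss $(\gamma,\gamma')$, so $F_e$ misses $[\gamma,\gamma')$. By elementarity, some $r\in D\cap L_{\gamma'}$ extends $(x_e,d_e,F_e\cap\gamma)$. Then $r\cup e$ is a common extension of $r$ and $e$ in $P(l,s_n^l)$. So $G$ is generic.

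Finally, let $\sigma:L\to L$ be induced by an increasing map from $I$ to $I$. Then $\sigma(p^u_n)=p_n^{\sigma[u]}$, so $\sigma[G]\subseteq G$. By the Definability and Truth Lemmas, $\sigma$ preserves every statement of $L[R]$ about $R$ and ordinals. Any two increasing tuples from $I$ of equal length can be sent to the same tuple by such maps. So $I$ is a closed unbounded class of indiscernibles for $\lan L[R],R\ran$. It generates all ordinals and hence all of $L[R]$. Therefore $I^R=I$.\done

\head{Proof of Theorem 2.} Take $G$ and $R$ from Lemma 8. Then $R\in L[0^\#]$ and $I^R=I$. By Corollary 6, $R$ is generic over $L$ and preserves cofinalities. By Lemma 4 and (5), the elements of $K$ of rank $n$ are defined in $L[R]$ from $R$ by a formula depending effectively on $n$. For $\lambda\in I$ we have $L_\lambda[R]\prec L[R]$, so $K\cap\lambda$ is definable from the satisfaction relation of $L_\lambda[R]$. If $R$ were strictly generic, Proposition 3 would make $K\cap\lambda$ definable over $\lan L_\lambda[R],B\ran$ for some $\lambda\in I$ and some constructible $B$. This contradicts Lemma 7.\done

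\head{Remark 1.} Lemma 7 holds for every $P$-generic. The indiscernibles serve only to produce a generic and to reflect to an inaccessible.

\head{Remark 2.} Set-generic reals are strictly generic, by the intermediate model theorem (Jech [03], Chapter 15). Also $0^\#\notin L[R]$, since cofinalities are preserved. So Theorem 2 includes Jensen's theorem that some real strictly below $0^\#$ is not set-generic over $L$. Any proof of Theorem 2 must quote or reprove that result, and Lemmas 4, 5 and 8 account for this part of the work.

\vskip15pt
\centerline{\bf References}
\vskip10pt
\parindent0pt\parskip5pt

Beller, A., Jensen, R. and Welch, P. \ [82] \ {\it Coding the Universe}, Cambridge University Press.

Friedman, S.~D. \ [94] \ The genericity conjecture, {\it J. Symbolic Logic} 59, 606--614.

Friedman, S.~D. \ [95] \ Strict genericity, arXiv:math/9509207.

Friedman, S.~D. \ [00] \ {\it Fine Structure and Class Forcing}, de Gruyter.

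Holy, P., Krapf, R. and Schlicht, P. \ [17] \ Characterizations of pretameness and the Ord-cc, arXiv:1710.10825.

Jech, T. \ [03] \ {\it Set Theory}, third edition, Springer.

Shelah, S. and Stanley, L.~J. \ [95] \ A combinatorial forcing for coding the universe by a real when there are no sharps, {\it J. Symbolic Logic} 60; arXiv:math/9311204.

Steel, J. \ [78] \ Forcing with tagged trees, {\it Ann. Math. Logic} 15, 55--74.

\end{document}
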